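\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm,footskip=1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\given}{\,|\,}
\newcommand{\dTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Cmix}{C_{\mathrm{mix}}}
\newcommand{\cmix}{c_{\mathrm{mix}}}
\newcommand{\pbulk}{p_{\mathrm{bulk}}}
\newcommand{\Fd}{F_{\mathrm{d}}}
\newcommand{\Fs}{F_{\mathrm{s}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\title{A short proof of the percolation bound relating Weak and Strong Spatial Mixing in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

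\begin{document}

\maketitle

\begin{abstract}
In a weakly mixing planar lattice model, influence can travel far only by following the boundary of the system. Ott made this quantitative for models with a weak form of the Markov property: the influence of one region on another is at most a connection probability in a Bernoulli percolation which, away from the boundary, is as subcritical as one wishes. This note gives a short proof of his theorem. Candidate spin values are drawn in advance and independently, one disagreement exploration turns them into a coupling, and a Peierls bound together with Markov's inequality controls the outcome. Three corrections to the printed statement are also recorded, each justified by a counterexample.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Weak and strong mixing}

Take a spin system in a finite volume \(\Lambda\), change the spins in \(\Delta_2\subset\Lambda\), and measure in total variation the effect on the spins in \(\Delta_1\subset\Lambda\). \emph{Weak mixing} asks that this effect decay exponentially in the distance from \(\Delta_1\) to \(\Delta_2\cup\Lambda^c\). \emph{Strong mixing} asks for decay in the distance to \(\Delta_2\) alone. The two differ by what is transmitted along the boundary of \(\Lambda\), and the boundary of a large planar square should be too thin to transmit anything.

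For finite range Gibbsian specifications, this was proved by Martinelli, Olivieri and Schonmann~\cite{MOS}. Van den Berg~\cite{vdB97} extended their result to random interactions, using a rescaled form of the disagreement percolation of~\cite{vdBM}. Alexander~\cite{Alexander} treated planar FK percolation, which is not a Markov field. Ott~\cite{Ott} then gave a general theorem, which assumes only that certain chains of local events decouple the system, and which bounds the effect of \(\Delta_2\) on \(\Delta_1\) by a connection probability in an inhomogeneous Bernoulli percolation. To our knowledge, his is the only proof of that theorem so far.

That proof builds a decoupling circuit on which two copies of the system agree. It shows that large squares contain a cluster of decoupling events covering most of their boundary, joins these clusters by paths chosen according to the spins, and organises the sampling by exploring a percolation on a labelled multigraph.

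The proof below needs none of these steps, because of two changes. First, the coupling is separated from the geometry: Lemma~\ref{lem:coupling} reduces the problem, for any nested family of patches, to a question about independent variables. Second, no circuit is built. It suffices to stop the paths that could carry a disagreement, and fixed rectangles do this with a first moment estimate.

Several ideas are borrowed. The use of large squares and many small bridges between them, whose number pays for the cost of finite energy, is Ott's. The sampling of a region from the common part of its conditional laws is also taken from~\cite{Ott}; see~\cite{Spinka} for an earlier use. The exploration adapts that of van den Berg and Maes~\cite{vdBM}. Lemma~\ref{lem:exchange} combines the exchange of two copies on a cluster, as in~\cite{vdB93}, with a parity argument in the manner of Tim\'ar~\cite{Timar}. The only result used without proof is the domination theorem of Liggett, Schonmann and Stacey~\cite{LSS}, on which~\cite{Ott} relies as well.

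\subsection{Notation}

Distances are taken in the sup-norm. \emph{Connected} refers to the nearest-neighbour graph of \(\Z^2\), and \emph{\(*\)-connected} to the graph which also has the diagonal edges. Write \(\Lambda\Subset\Z^2\) when \(\Lambda\) is finite and connected. Set \(\Lambda_n=\{-n,\dots,n\}^2\) and \(\Lambda_n(A)=A+\Lambda_n\). For \(l\geq0\), set \(l'=2l+1\) and \(\bbL_l=(l'\Z)^2\). The squares \(\Lambda_l(u)\), \(u\in\bbL_l\), tile \(\Z^2\), and \(\bbL_l\) inherits both graph structures from \(\Z^2\). Intervals are intervals of integers.

\subsection{Models}

Each \(x\in\Z^2\) carries a finite or countable spin space \(\Omega_x\), and \(\Omega_\Lambda=\prod_{x\in\Lambda}\Omega_x\). A model is a family of probability measures \(\nu_\Lambda^t\) on \(\Omega_\Lambda\), indexed by \(\Lambda\Subset\Z^2\) and by \(t\) in an arbitrary set \(T\). The random configuration is \(\sigma\). Only configurations of positive probability are ever conditioned on.

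For \(D\subset\Lambda\), call \(\xi\in\Omega_D\) \emph{decoupling} if, under \(\nu_\Lambda^t(\cdot\given\sigma_D=\xi)\), the variables \(\sigma_A\) and \(\sigma_B\) are independent whenever \(A\) and \(B\) are disjoint unions of connected components of \(\Lambda\setminus D\).

\subsection{Hypotheses}

The labels are those of~\cite{Ott}.

\subsubsection*{Mixing Hypothesis}

Hypothesis (Mix1) of~\cite{Ott}, on the infinite volume limit, will not be used.
\begin{itemize}[leftmargin=4em]
\item[(Mix2)] There are \(\Cmix\geq0\) and \(\cmix>0\) such that, for all \(n,m,k\geq1\) and every translate \(R\) of \([0,n]\times[0,m]\),
\[
\sum_{\omega\in\Omega_R}\ \inf_{\Lambda\supset\Lambda_k(R)}\ \inf_{t,\xi}\ \nu_\Lambda^t\big(\sigma_R=\omega\given\sigma_{\Lambda\setminus\Lambda_k(R)}=\xi\big)\geq1-\Cmix nm\,e^{-\cmix k}.
\]
\end{itemize}

\subsubsection*{Markov-type Hypotheses}

Fix \(l\geq0\), and call the squares \(\Lambda_l(u)\), \(u\in\bbL_l\), \emph{cells}. Let \(V=V(\Lambda)\) be the set of \(u\in\bbL_l\) whose cell meets \(\Lambda\). For each \(\Lambda\), \(t\) and \(u\in V\), one is given a non-empty event \(M_u\subset\Omega_{\Lambda_{l+l'}(u)\cap\Lambda}\) and a value \(a_u\in\Omega_{\Lambda_l(u)\cap\Lambda}\). Both may depend on \((\Lambda,t)\). (In~\cite{Ott} they may do so only near \(\Lambda^c\), a restriction not needed here.) The following are required for all \(\Lambda\) and \(t\).
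\begin{itemize}[leftmargin=4em]
\item[(Mar1)] Let \(\gamma\subset\bbL_l\) be connected, with \(\Lambda\setminus\Lambda_l(\gamma)\) not connected. Then a configuration on \(\Lambda_{l+l'}(\gamma\cap V)\cap\Lambda\) which realises \(M_u\) for all \(u\in\gamma\cap V\) is decoupling.
\item[(Mar2)] If \(\Lambda_{l+2l'}(u)\subset\Lambda\), then \(\nu_\Lambda^t(M_u\given\sigma_{\Lambda\setminus\Lambda_{l+l'}(u)})\geq\pbulk\).
\item[(Mar3)] A configuration realising \(M_u\) still does so after its value on any cell \(v\) is replaced by \(a_v\). Moreover, for a constant \(\theta>0\),
\[
\nu_\Lambda^t\big(\sigma_{\Lambda_l(u)\cap\Lambda}=a_u\given\sigma_{\Lambda\setminus\Lambda_l(u)}\big)\geq\theta.
\]
\end{itemize}

\subsection{Main Result}
\label{sec:result}

Given \(\ell\geq1\), call the squares \(\Lambda_\ell(i)\), \(i\in\bbL_\ell\), \emph{blocks}. Under \(P_{A;\ell,\bar p}\), the blocks are open independently with probabilities \(\bar p=(p_i)\), and a site is open when it lies both in \(A\) and in an open block. Let \(\hat\Lambda=\Lambda_l(V)\) be the volume \(\Lambda\) rounded up to whole cells.

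\begin{theorem}[Ott~{\cite[Theorem 1.1]{Ott}}]
\label{thm:main}
Assume \textnormal{(Mix2)}. Assume that \textnormal{(Mar1)}, \textnormal{(Mar2)} and \textnormal{(Mar3)} hold for some \(l\geq0\), with \(\pbulk\geq p_0:=1-2^{-36}\). Then for each \(p\in(0,1)\) there are \(\ell\geq1\) and \(q\in(0,1)\) with the following property. For all \(\Lambda\Subset\Z^2\), \(t\in T\), \(\Delta_1,\Delta_2\subset\Lambda\), and all \(\xi,\xi'\in\Omega_{\Delta_2}\) of positive probability,
\[
\dTV\big(\nu_\Lambda^t(\sigma_{\Delta_1}\in\cdot\given\sigma_{\Delta_2}=\xi),\,\nu_\Lambda^t(\sigma_{\Delta_1}\in\cdot\given\sigma_{\Delta_2}=\xi')\big)\leq P_{\hat\Lambda;\ell,\bar p}(\Delta_2\leftrightarrow_*\Delta_1).
\]
Here \(\leftrightarrow_*\) denotes \(*\)-connection by open sites, and
\[
p_i=\begin{cases}
1&\text{if }\Lambda_\ell(i)\cap\Delta_2\neq\varnothing,\\
p&\text{if }\Lambda_{\ell+\ell'}(i)\subset\Lambda\setminus\Delta_2,\\
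0&\text{if }\Lambda_\ell(i)\subset\Lambda^c,\\
q&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In~\cite{Ott}, \(p_0\) is unspecified and may depend on \(\cmix\). The formulation above also corrects the printed one on three points. The theorem is false if any one correction is omitted (Appendix~\ref{app:examples}), and each reflects what the proof in~\cite{Ott} does.
\begin{enumerate}
\item The events \(M_u\) are non-empty, also near \(\Lambda^c\). This is implicit in~\cite[Remark 1.1]{Ott}.
\item In (Mar1), \(\gamma\) may be connected through the outside of \(\Lambda\). The printed hypothesis has \(\gamma\subset V\), but in~\cite[Section 2.6]{Ott} it is applied to circuits which run freely through \(\Lambda^c\).
\item Connections take place in \(\hat\Lambda\), where the printed bound has \(\Lambda\). The argument of~\cite[Section 2.7]{Ott} ends with connections between whole blocks, which gives a weaker bound than either.
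\end{enumerate}
The second correction is unnecessary when \(V\) has no holes, and the third is void when \(\Lambda\) is a union of cells. For rectangles, which cover the applications made in~\cite{Ott}, the printed (Mar1) gives the printed bound (Appendix~\ref{app:noholes}).

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Idea of the proof}

Cut the volume into patches. Each patch independently either proposes a value, to be used by both copies of the system, or fails. A disagreement can spread only through cells which are near a failure or at which the proposed values violate \(M_u\). It remains to choose patches for which such cells form no long paths in the bulk.

By (Mix2), squares of side about \(L\) rarely fail if they are separated by corridors of width \(k\gg\log L\). Long paths must then follow the corridors. Across each corridor place many bridges of width \(m\gg\log k\), which stop at distance \(m\) from the squares. They too rarely fail. The two \(m\times m\) gaps at the ends of a bridge are free of failures with probability \(\theta^{2m^2}\). If \(m^2\ll\log L\), this is very likely to happen at some bridge, and the corridor is blocked.

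\subsection{Rescaling}

Fix \(\Lambda,t,\Delta_1,\Delta_2\); no constant below depends on them. Identify \(\bbL_l\), and so the set of cells, with \(\Z^2\). Distances are now counted in cells, and \(A^{+r}\) is the set of cells within distance \(r\) of \(A\). A \emph{path} is a self-avoiding \(*\)-path of cells. A set of cells is \emph{inside} a set of sites if each of its cells is contained in that set.

Let \(\mu\) be the law of \(X=(X_u)_{u\in V}\), where \(X_u\) is the restriction of \(\sigma\sim\nu_\Lambda^t\) to the cell \(u\). The event \(M_u\) depends only on the cells of \(u^{+1}\cap V\). As it is non-empty, it contains the configuration \(a=(a_v)_{v\in V}\), by (Mar3). Any finite set \(A\) of cells has at least \(|A|/9\) elements in one class modulo \(3\Z^2\), and their neighbourhoods \(u^{+1}\) are disjoint. So (Mar2) gives
\begin{equation}
\label{eq:mar}
\mu(X\notin M_u\text{ for all }u\in A)\leq(2^{-36})^{|A|/9}=16^{-|A|}\quad\text{if }A^{+2}\text{ is inside }\Lambda.
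\end{equation}

Let \(S\) be the set of cells meeting \(\Delta_2\). The two conditioned measures of the theorem are mixtures of measures \(\mu(\cdot\given X_S=\eta)\). By convexity of \(\dTV\), it is enough to compare two of these, given by \(\eta\) and \(\eta'\).

\subsection{Patches and disagreement exploration}

Hypothesis (Mar1) is used only in the next lemma.

\begin{lemma}
\label{lem:exchange}
Let \(K\subset V\) and \(\partial K=K^{+1}\setminus K\). Let \(x,y\) be configurations on \(V\) which, for every \(u\in\partial K\cap V\), agree on \(u^{+1}\cap V\) and realise \(M_u\). Then exchanging the values of \(x\) and \(y\) on \(K\) does not change \(\mu(x)\mu(y)\).
\end{lemma}

\begin{proof}
Let \(\gamma\) be a connected component of \(\partial K\), and \(E_\gamma\) the set of nearest-neighbour edges between \(K\) and \(\gamma\). If a unit square has a corner in \(K\), all its corners are in \(K\cup\partial K\), so its edges in \(E_\gamma\) are those with exactly one end in \(\gamma\). Hence every unit square has an even number of edges in \(E_\gamma\). So does every cycle, being a sum of unit squares modulo \(2\). Therefore \(E_\gamma\) is the edge boundary of a set \(A_\gamma\subset\Z^2\).

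Exchanging \(x\) and \(y\) on \(A_\gamma\) preserves \(\mu(x)\mu(y)\). Indeed, split the sites of \(\Lambda\setminus\Lambda_l(\gamma)\) into two parts, according to whether their cell is in \(A_\gamma\). No edge joins the two parts. If one is empty, the exchange gives \((x,y)\) or \((y,x)\). Otherwise (Mar1) applies: given the common value of \(x\) and \(y\) on \((\gamma\cap V)^{+1}\cap V\), the remaining spins in the two parts are independent, which gives the assertion. (If that value has probability zero, both products vanish.)

The new pair still satisfies the assumptions, so this can be done for each \(\gamma\) in turn. The total effect is an exchange on the symmetric difference of the sets \(A_\gamma\). This set has the same edge boundary as \(K\), so it is \(K\) or its complement. Both cases give the claim.
\end{proof}

\begin{definition}
A \emph{patch system} is a partition of \(V\setminus S\) into \emph{patches} \(Q\), each equipped with a \(*\)-connected \emph{halo} \(H(Q)\), \(Q\subset H(Q)\subset V\setminus S\), and with a measure \(s_Q\) on the values of \(X_Q\), such that
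\begin{itemize}[leftmargin=3.5em]
\item[(P1)] \(\mu(X_Q=z\given X_{V\setminus H(Q)})\geq s_Q(z)\) for all \(z\);
\item[(P2)] if a patch \(Q'\neq Q\) meets \(H(Q)\), then \(H(Q')\subsetneq H(Q)\).
\end{itemize}
\end{definition}

Given a patch system, draw independent \emph{proposals} \(Z_Q\), with joint law \(\rmP\). The proposal \(Z_Q\) equals \(z\) with probability \(s_Q(z)\); with the remaining probability it equals a symbol \(\dagger\), and \(Q\) is said to \emph{fail}. Let \(\zeta\) be the configuration on \(V\) equal to \(Z_Q\) on each patch which does not fail, and to \(a\) elsewhere. Set
\[
F=S\cup\bigcup_{Q\text{ fails}}H(Q).
\]
A cell \(u\in V\) is a \emph{flaw} if \(\zeta\notin M_u\). It is \emph{bad} if it is a flaw or belongs to \(F^{+1}\). Let \(K\supset S\) be the set of cells joined to \(S\) by a path of bad cells.

\begin{lemma}
\label{lem:coupling}
The proposals can be coupled with \(x\sim\mu(\cdot\given X_S=\eta)\) and \(y\sim\mu(\cdot\given X_S=\eta')\) so that \(x=y\) outside \(K\cap F\).
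\end{lemma}

\begin{proof}
Define \(x\) and \(y\) on a growing set \(R\) by \emph{revealing} patches one at a time. At the start, \(R=S\), \(x_S=\eta\) and \(y_S=\eta'\).

\emph{The order.} To \emph{inspect} a cell \(u\) is to reveal, by decreasing size of halo, all unrevealed patches whose halo meets \(u^{+1}\). The revealed proposals then determine whether \(u\) is bad. Inspect the cells of \(S\). Then, as long as possible, inspect the first uninspected cell of \(V\), in some fixed order, which is \(*\)-adjacent to an inspected bad cell. In the end the inspected cells are those of \(K^{+1}\cap V\).

\emph{Revealing a patch.} When the turn of \(Q\) comes, \(R\) does not meet \(H(Q)\): by (P2), an inspection which calls for another patch meeting \(H(Q)\) also calls for \(Q\), and takes \(Q\) first. By (P1),
\[
\mu(X_Q=\cdot\given X_R=x_R)-s_Q
\]
is thus a non-negative measure, of mass \(\rmP(Q\text{ fails})\). Look at \(Z_Q\). If \(Q\) does not fail, set \(x_Q=y_Q=Z_Q\). If it fails, draw \(x_Q\) from the above measure, normalised, using fresh randomness; draw \(y_Q\) likewise, with \(y_R\) in place of \(x_R\).

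As \(Z_Q\) had not been looked at before, the law of \(x_Q\) given the past is \(\mu(X_Q=\cdot\given X_R=x_R)\). Hence \(\mu(\cdot\given X_R=x_R)\) is a martingale along the exploration. Completing \(x\) at the end according to this measure therefore gives \(x\sim\mu(\cdot\given X_S=\eta)\). The same holds for \(y\).

\emph{The completion.} At the end, \(x=y=\zeta\) on \(R\), except on \(S\) and on the revealed patches which failed. These exceptions lie in \(K\cap F\). Indeed, if such a patch \(Q\) was revealed while inspecting \(u\), then \(u\in H(Q)^{+1}\) is bad, so \(u\in K\), and so the \(*\)-connected set of bad cells \(H(Q)\) is in \(K\).

A cell \(u\in\partial K\cap V\) has been inspected and is not bad. Thus \(u^{+1}\cap V\subset R\setminus F\) and \(\zeta\in M_u\). Lemma~\ref{lem:exchange} then applies to any extensions of \(x_R\) and \(y_R\). Since \(K\subset R\), and \(x_R=y_R\) off \(K\), it gives
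\[
\mu(x_Rw)\,\mu(y_Rw')=\mu(y_Rw)\,\mu(x_Rw')
\]
for all configurations \(w,w'\) on \(V\setminus R\). Summing over \(w'\) shows that \(X_{V\setminus R}\) has the same law given \(X_R=x_R\) as given \(X_R=y_R\). Complete \(x\) and \(y\) with the same sample.
\end{proof}

\subsection{Coarse-graining}

Let \(m\) be a large integer, and
\[
k=m^4,\qquad L=3^{m^3},\qquad \ell'=9Ll'.
\]
As \(9L\) is odd, each block \(\Lambda_\ell(i)\) is a square \(B_i\) of \(9L\times9L\) cells. Consider the following sets of cells, where \(j\in3m\Z\cap[L/3,2L/3]\) (see Figure~\ref{fig:gate}):
\begin{align*}
&\text{\emph{core}: }[k,L)^2,&&\text{\emph{bridge}: }[j,j+m)\times[m,k-m),\\
&\text{\emph{corridor}: }[k,L)\times[0,k),&&\text{\emph{gate}: }[j,j+m)\times[-k,2k).
\end{align*}
Give the same names to their images under translations by \(L\Z^2\) and exchange of the two coordinates. Let \(\Sigma\) be the complement of the union of the cores. Each corridor is crossed by \(N\geq L/(10m)\) disjoint gates. A gate consists of a bridge, two \(m\times m\) gaps, and pieces of two cores.

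\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[black!12] (0,1.8) rectangle (12,4);
\fill[black!12] (0,-2.2) rectangle (12,0);
\foreach \x in {3.6,4.8,6,7.2,8.4}{\fill[black!55] (\x,0.4) rectangle ++(0.4,1);}
\draw[thick,dashed] (6,-1.8) rectangle (6.4,3.6);
\node at (1.4,2.9) {core};
\node at (1.4,-1.1) {core};
\node at (1.4,0.9) {corridor};
\node[right] at (6.4,2.9) {gate};
\node[right] at (8.9,0.9) {bridges};
\draw[<->] (12.3,0) -- node[right] {\(k\)} (12.3,1.8);
\end{tikzpicture}
\caption{A corridor, its bridges, and one of its gates (not to scale).}
\label{fig:gate}
\end{figure}

Let \(U\) be the set of cells \(u\) such that \(u^{+2L}\) is inside \(\Lambda\setminus\Delta_2\). There are two kinds of patches.
\begin{itemize}
\item The \emph{large} patches are the cores and bridges which meet \(U\). The halo is \(Q^{+k}\) for a core and \(Q^{+m}\) for a bridge. It is contained in \(U^{+L}\), hence inside \(\Lambda\setminus\Delta_2\). Take for \(s_Q\) the corresponding infimum in (Mix2).
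\item Every other cell \(u\in V\setminus S\) is a \emph{singleton} patch, with halo \(\{u\}\) and \(s_{\{u\}}=\theta\delta_{a_u}\).
\end{itemize}
Property (P1) holds by construction and (Mar3). Property (P2) holds because the only other large patches met by the halo of a core are the bridges of the four adjacent corridors, whose halos it contains, while the halo of a bridge meets no other large patch. With \(C=\Cmix(l')^2\) and \(c=\cmix\), (Mix2) gives
\begin{equation}
\label{eq:fail}
\rmP(\text{a given core fails})\leq CL^2e^{-ck},\qquad\rmP(\text{a given bridge fails})\leq Ckm\,e^{-cm}.
\end{equation}
A core or bridge which is not a patch is counted as not failing.

Call a patch \emph{deep} if it meets \(U\), and \emph{shallow} otherwise. Shallow patches are singletons, and deep singletons lie in no core or bridge. Write \(F=S\cup\Fd\cup\Fs\), where \(\Fd\) and \(\Fs\) are the unions of the halos of the failed deep and shallow patches. Call a cell \emph{deep-bad} if it is a flaw or belongs to \(\Fd^{+1}\). Since \(\zeta=a\) off the large patches, every flaw is within distance \(1\) of a large patch, and the flaws are determined by the proposals of the large patches. So the deep-bad cells are determined by the deep proposals. They lie in \(U^{+(L+1)}\), hence at distance at least \(L\) from \(S\).

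\subsection{Estimates on bad paths}

\begin{lemma}
\label{lem:peierls}
The probability that a path of \(r\) flaws starts at a given cell is at most \(2^{-r}\).
\end{lemma}

\begin{proof}
Large patches are at distance more than \(m\) from each other. The flaws in \(Q^{+1}\), for a large patch \(Q\), are thus determined by \(Z_Q\), and there are none if \(Q\) fails. By (P1), \(s_Q\) is bounded by the law of \(X_Q\). For non-empty \(A\subset Q^{+1}\), (Mar3) and~\eqref{eq:mar} then give
\begin{align*}
\rmP(\text{all cells of }A\text{ are flaws})&\leq\mu(X_Q\,a_{V\setminus Q}\notin M_u\text{ for all }u\in A)\\
&\leq\mu(X\notin M_u\text{ for all }u\in A)\leq16^{-|A|}.
\end{align*}
By independence of the proposals, the same bound holds for every set \(A\). Sum it over the at most \(8^r\) paths.
\end{proof}

Let \(Y_i\) be the indicator that some path of deep-bad cells starts in \(B_i\) and reaches distance \(2L\) from its starting point.

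\begin{lemma}
\label{lem:gates}
As \(m\to\infty\), \(\rmP(Y_i=1)\to0\), uniformly in \(i,\Lambda,t,\Delta_2\).
\end{lemma}

\begin{proof}
Call a gate \emph{ready} if its bridge does not fail and no path of \(m-2\) flaws starts in the gate. Call it \emph{shut} if, in addition, no deep singleton in it fails. Consider the events:
\begin{enumerate}[label=(\roman*)]
\item no core meeting \(B_i^{+3L}\) fails;
\item no path of \(k-1\) flaws starts in \(B_i^{+2L}\);
\item every corridor meeting \(B_i^{+3L}\) has a shut gate.
\end{enumerate}

\emph{These events are likely.} They involve a bounded number of cores and corridors. By~\eqref{eq:fail} and Lemma~\ref{lem:peierls}, the probability that (i) or (ii) is violated is \(O(L^2e^{-ck}+L^22^{-k})\), which tends to \(0\). By the same two bounds, the probability that a given gate is not ready is at most
\[
\delta=Ckm\,e^{-cm}+3km\,2^{2-m}.
\]
By Markov's inequality, a given corridor has at least \(N/2\) ready gates with probability at least \(1-2\delta\). Readiness depends only on the proposals of the large patches. Given these, the ready gates of the corridor are shut independently, each with probability at least \(\theta^{2m^2}\). So the corridor has no shut gate with probability at most
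\[
2\delta+\exp\big(-\theta^{2m^2}3^{m^3}/(20m)\big),
\]
which tends to \(0\).

\emph{Together they force \(Y_i=0\).} Suppose not. Take a path as in the definition of \(Y_i\), stopped on first reaching distance \(2L\) from its start. It lies in \(B_i^{+2L}\). By (i), the part of \(\Fd\) within distance \(1\) of the path comes from bridges and singletons, so it is contained in \(\Sigma\) and avoids the shut gates. A cell \(u\) of the path is therefore a flaw whenever \(u^{+1}\) is contained in a core or in a shut gate.

If the path had a cell at distance at least \(k\) from \(\Sigma\), any \(k-1\) consecutive cells including that one would be flaws, against (ii). So the path stays in \(\Sigma^{+(k-1)}\). By symmetry, assume that its horizontal displacement is \(2L\). A piece of it then crosses, from side to side, a slab \((hL+[L/4,3L/4])\times\Z\) with \(h\in\Z\). In this slab, \(\Sigma^{+(k-1)}\) consists of the rows with index in \([1-k,2k-2]+L\Z\), which form well separated strips. The piece stays in one strip, so it passes through every gate of one corridor without visiting the top or bottom row of the gate. By (iii), one of these gates is shut. Crossing its \(m-2\) inner columns takes at least \(m-2\) consecutive flaws, which contradicts its being ready.
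\end{proof}

\subsection{End of the proof}

A field indexed by \(\Z^2\) is \emph{\(1\)-dependent} if its restrictions to any two sets at distance at least \(2\) are independent.

\begin{theorem}[Liggett, Schonmann, Stacey~{\cite[Theorem 0.0]{LSS}}]
\label{thm:LSS}
For each \(p\in(0,1)\) there is \(\epsilon>0\) such that any \(1\)-dependent \(\{0,1\}\)-valued field on \(\Z^2\), each of whose variables equals \(1\) with probability at most \(\epsilon\), is stochastically dominated by independent Bernoulli variables of parameter \(p\).
\end{theorem}

Let \(W_i\) be the indicator that \(\Fs\) meets \(B_i^{+3L}\). Declare a block \(B_i\) which meets \(\Lambda\) \emph{open} if it meets \(\Delta_2\), or \(Y_i=1\), or \(W_i=1\).

\subsubsection*{The open blocks are dominated by the Bernoulli percolation}

The variable \(Y_i\) depends only on the deep patches whose halo meets \(B_i^{+(2L+1)}\). Halos have diameter less than \(2L\) and blocks have side \(9L\), so \(Y\) is \(1\)-dependent. Using Lemma~\ref{lem:gates} and Theorem~\ref{thm:LSS}, fix \(m\), and with it \(\ell\), so that \(Y\) is dominated by independent Bernoulli variables of parameter \(p\).

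The field \(W\) depends only on the shallow proposals, so it is independent of \(Y\). If \(\Lambda_{\ell+\ell'}(i)\subset\Lambda\setminus\Delta_2\), then \(B_i^{+3L}\subset U\) and \(W_i=0\). For the other blocks, note that a shallow cell \(u\) belongs to \(n_u\leq4\) of the sets \(B_i^{+3L}\). Realise the failure of \(u\) as the intersection of \(n_u\) independent events of probability \((1-\theta)^{1/n_u}\leq1-\theta/4\), and allot one of them to each such \(i\). Then \(W_i\) is at most the indicator that some event allotted to \(i\) occurs. These indicators are independent, and each vanishes with probability at least \((\theta/4)^{(15L)^2}\). The open blocks are therefore dominated by independent blocks with parameters \(\bar p\), where
\[
q=1-(1-p)(\theta/4)^{(15L)^2}.
\]

\subsubsection*{A disagreement gives an open connection}

Take \(x,y\) from Lemma~\ref{lem:coupling}, and suppose that they differ on \(\Delta_1\). Then a path of bad cells leads from \(S\) to a cell of \(F\) meeting \(\Delta_1\). Let \(u_0,\dots,u_n\) be a shortest such path. We show that all its cells lie in open blocks. This is clear for \(u_0\in S\), so assume \(n\geq1\).

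By minimality, \(u_1\notin S\), and \(u_j\notin S^{+1}\) for \(j\geq2\). Each \(u_j\) with \(j\geq2\) is thus deep-bad or in \(\Fs^{+1}\). No cell within distance \(2\) of \(S\) is deep-bad. Hence \(u_2\in\Fs^{+1}\) if \(n\geq2\), and \(u_1\in\Fs\) if \(n=1\). In both cases, \(u_1\in\Fs^{+2}\).

Now let \(j\geq1\) and \(u_j\in B_i\). Let \(h\in[1,j]\) be the largest index with \(u_h\in\Fs^{+2}\). The cells \(u_j,u_{j-1},\dots,u_{h+1}\) are deep-bad. If \(Y_i=0\), they are all at distance less than \(2L\) from \(u_j\). Then \(\Fs\) comes within distance \(2L+2\) of \(u_j\), and \(W_i=1\). So \(B_i\) is open.

The union of the cells \(u_0,\dots,u_n\) is a \(*\)-connected subset of \(\hat\Lambda\), covered by open blocks, which meets \(\Delta_2\) and \(\Delta_1\). The existence of such a set is increasing in the open blocks. By the domination above,
\[
\rmP(x\text{ and }y\text{ differ on }\Delta_1)\leq P_{\hat\Lambda;\ell,\bar p}(\Delta_2\leftrightarrow_*\Delta_1),
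\]
and Theorem~\ref{thm:main} follows.\qed

\appendix

\section{The printed statement}

This appendix supports the comments of Section~\ref{sec:result}. The proof of Theorem~\ref{thm:main} does not use it.

\subsection{The corrections are necessary}
\label{app:examples}

In both examples \(T\) is a single point, the spins are in \(\{0,1\}\), \(a\) is identically \(0\), and each \(M_u\) is the full space. The measure \(\nu_\Lambda\) is uniform, except on some special volumes which contain no \(3\times3\) square. Thus (Mix1), (Mix2) and (Mar2) hold, with \(\pbulk=1\).

\begin{example}[First and second corrections]
Take \(l=0\). On each ring \(\Lambda_n\setminus\Lambda_{n-1}\), let the measure be the even mixture of the Bernoulli product measures of parameters \(1/3\) and \(2/3\). Then (Mar3) holds with \(\theta=1/3\). Removing an arc from a ring does not disconnect it, so (Mar1) holds for all connected \(\gamma\subset V\). Take \(\Delta_1=\{(n,0)\}\), \(\Delta_2=\{(-n,0)\}\) and \(\xi\neq\xi'\). The total variation distance is \(5/9-4/9\) for every \(n\). For fixed \(\ell\) and \(q<1\), the connection probability tends to \(0\) as \(n\to\infty\). So the second correction is needed.

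If the events \(M_u\) are instead taken empty on the rings, (Mar1) holds for all \(\gamma\) and the bound still fails. So the first correction is needed.
\end{example}

\begin{example}[Third correction]
Take \(l=1\). For \(n\geq1\), let \(\Lambda\) consist of the sites \((n,1)\) and \((n,-1)\) and the column \(\{n+1\}\times\{-1,0,1\}\). Let \(\nu_\Lambda\) be uniform on the configurations with \(\sigma_{(n,1)}=\sigma_{(n,-1)}\). These two sites share a cell, so (Mar3) holds with \(\theta=2^{-9}\). So does (Mar1), because \(\Lambda_{l+l'}(u)\supset\Lambda\) for each \(u\in V\). Given \(\ell\) and \(q\), take \(n=\ell\), \(\Delta_1=\{(n,1)\}\), \(\Delta_2=\{(n,-1)\}\) and \(\xi\neq\xi'\). The total variation distance is \(1\). A connection within \(\Lambda\) must use the column, whose block has parameter \(q\). Hence \(P_{\Lambda;\ell,\bar p}(\Delta_2\leftrightarrow_*\Delta_1)=q<1\).
\end{example}

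\subsection{Volumes without holes}
\label{app:noholes}

Say that \(V\) has \emph{no holes} if each of its cycles is a sum modulo \(2\) of unit squares contained in \(V\). The proof of Lemma~\ref{lem:exchange} can then be run in the connected graph \(V\) instead of \(\Z^2\), with \(\gamma\) a component of \(\partial K\cap V\). It uses (Mar1) only for connected \(\gamma\subset V\), which is the printed hypothesis. Nothing else in the proof changes.

If \(\Lambda\) is a rectangle, then \(V\) has no holes. Moreover, the trace of a block on \(\Lambda\) is connected, and two \(*\)-adjacent blocks which meet \(\Lambda\) have \(*\)-adjacent traces. The event \(\Delta_2\leftrightarrow_*\Delta_1\) then has the same probability under \(P_{\hat\Lambda;\ell,\bar p}\) and \(P_{\Lambda;\ell,\bar p}\), so the printed bound holds.

\end{document}
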